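\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\closu}{\operatorname{cl}}
\newcommand{\bproj}{\overleftarrow{P}_{\!C}}
\newcommand{\bD}{\overleftarrow{D}_{\!C}}
\newcommand{\bDC}{$\overleftarrow{D}$-Chebyshev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily Affine minorants and Bregman Chebyshev sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Wang, Ye and Yuan proved that a closed set admitting unique nearest
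points for the Bregman distance of a $1$-coercive Legendre function is convex.
We give a short proof of their theorem. If the set were not convex, one could
choose a highest affine minorant and then raise it further. The argument
needs only the extreme value theorem and the surjectivity of the gradient. It
uses no continuity of the nearest-point map, no differentiability of the
distance function, and no monotone operator or fixed point theory. We also
recover their characterizations of Chebyshev sets and remove a hypothesis
from their theorem on right Bregman projections.
\end{abstract}

\section{Introduction}

We work in $\RR^J$ with its usual inner product $\scal{\cdot}{\cdot}$ and norm
$\|\cdot\|$. By the theorem of Bunt and Motzkin, a closed set in which every
point of $\RR^J$ has exactly one nearest point is convex; see
\cite{lewis,Schneider} for proofs. The dimension matters: a recent preprint
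\cite{BS} constructs counterexamples in all infinite-dimensional real Hilbert
spaces.

A convex function $f\colon\RR^J\to\RX$ that is differentiable on
$U:=\inte\dom f\neq\varnothing$ gives rise to the \emph{Bregman distance}
\begin{equation}\label{eq:D}
D(x,y):=f(x)-f(y)-\scal{\nabla f(y)}{x-y}\qquad(x\in\RR^J,\ y\in U).
\end{equation}
Bauschke, Wang, Ye and Yuan \cite[Theorem~4.7]{BWYY} extended the
Bunt--Motzkin theorem as follows.
\begin{quotation}\noindent
Let $f$ be Legendre and $1$-coercive, and let $C\subset U$ be nonempty and
closed. If $D(\cdot,y)$ has exactly one minimizer on $C$ for every $y\in U$,
then $C$ is convex.
\end{quotation}
Both of their proofs first establish that the nearest-point map is
continuous. One, modelled on Berens and Westphal \cite{BW}, continues with
maximal monotonicity and Rockafellar's theorem on the range of a maximal
monotone operator. The other, modelled on Hiriart-Urruty \cite{urruty},
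computes the subdifferential of $(f+\iota_C)^*$, concludes that this function
is differentiable, and applies a theorem of Soloviov \cite{solo}. Later work
includes Banach space versions by Li, Song and Yao \cite{LSY}, who study the
continuity of the projector, and by Volle and Hiriart-Urruty \cite{VHU}, who
pass through the differentiability of the conjugate. Bregman suns and
noncoercive functions are treated in \cite{LMWY}, and \cite{BMW} is a survey.

The proof given here omits all of these intermediate stages. It consists of
one maximization over a compact set of affine functions, followed by one
perturbation. Its closest relative is the classical proof of the Euclidean
theorem that takes a largest ball containing a given small ball and having no
interior point in $C$, and then translates it away from its single contact
point; see \cite[Section~1.2]{Schneider}. We borrow that extremal idea. The
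translation is not available for Bregman balls, whose shape depends on the
centre. Our contribution is to run the argument on affine minorants, where
one perturbs by addition and no geometry of balls is needed. The perturbation
itself is of the kind used to prove Kolmogorov's criterion in uniform
approximation.

Section~\ref{s:assume} lists the hypotheses and the standard facts about $f$
that we quote. The new proof is in Section~\ref{s:main} and does not depend on
what follows it. Section~\ref{s:char} derives the characterizations of
\cite[Theorem~6.6]{BWYY}, and Section~\ref{s:right} treats right projections.

\medskip
\noindent{\bf Notation:} We write $B_\delta(z)$ for the closed ball with centre
$z$ and radius $\delta$, $[a,b]$ for a line segment, $\iota_C$ for the function
equal to $0$ on $C$ and $+\infty$ elsewhere, and $f^*$ for the Fenchel
conjugate of $f$. The constant gradient of an affine function $\ell$ is
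$\nabla\ell$.

\section{Standing Assumptions and Examples}\label{s:assume}

Sections~\ref{s:main} and~\ref{s:char} use the hypotheses of \cite{BWYY}:
\begin{itemize}
\item[\bfseries A1] $f\colon\RR^J\to\RX$ is proper, lower semicontinuous,
convex, and Legendre (essentially smooth and essentially strictly convex; see
\cite[Section~26]{Rock70}).
\item[\bfseries A2] $f$ is $1$-coercive: $f(x)/\|x\|\to+\infty$ as
$\|x\|\to+\infty$.
\item[\bfseries A3] $C$ is closed and $\varnothing\neq C\subset U$.
\end{itemize}

\begin{example}
Both \textbf{A1} and \textbf{A2} hold for $f=\frac12\|\cdot\|^2$, where
$D(x,y)=\frac12\|x-y\|^2$. They also hold for the entropy
$f(x)=\sum_j(x_j\ln x_j-x_j)$ on the nonnegative orthant, where $D$ is the
Kullback--Leibler divergence.
\end{example}

\begin{fact}\label{f:legendre}
Let $f\colon\RR^J\to\RX$ be proper, lower semicontinuous and convex.
\begin{enumerate}
\item[\rm(i)] {\rm\cite[Theorem~11.8(d)]{Rock98}} $f$ is $1$-coercive if and
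only if $\dom f^*=\RR^J$.
\item[\rm(ii)] {\rm\cite[Theorem~26.5]{Rock70}} If $f$ is Legendre, then so is
$f^*$, and $\nabla f$ is a homeomorphism of $U$ onto $\inte\dom f^*$ with
inverse $\nabla f^*$.
\end{enumerate}
\end{fact}

In particular, under \textbf{A1} and \textbf{A2}, $\nabla f$ maps $U$ onto
$\RR^J$. The main proof needs nothing else from Fact~\ref{f:legendre}.

\section{Bregman Nearest Points and Affine Minorants}\label{s:main}

\begin{definition}
For $y\in U$, let $\bD(y):=\inf_{x\in C}D(x,y)$, and let $\bproj(y)$ be the set
of points of $C$ attaining this infimum. We call $C$ \emph{\bDC} if
$\bproj(y)$ is a singleton for all $y\in U$.
\end{definition}

Given an affine function $\ell$, pick $y\in U$ with $\nabla f(y)=\nabla\ell$.
By \eqref{eq:D}, $f-\ell$ and $D(\cdot,y)$ differ by a constant. So if $C$ is
\bDC, then
\begin{equation}\label{eq:unique}
f-\ell\ \text{ has exactly one minimizer on $C$, for every affine }\ell.
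\end{equation}

\begin{theorem}[Bauschke--Wang--Ye--Yuan]\label{t:main}
If $C$ is \bDC, then $C$ is convex.
\end{theorem}

\begin{proof}
Suppose that $a,b\in C$ and $z\in[a,b]\setminus C$. Choose $\delta>0$ so that
$B:=B_\delta(z)$ misses $C$. Being lower semicontinuous and coercive, $f$ is
bounded below, so after adding a constant we may assume that $f\geq0$. The set
\[
\mathcal L:=\{\ell\text{ affine}:\ \ell\geq0\text{ on }B,\ \ \ell\leq f\text{ on }C\}
\]
contains $0$ and is closed. It is also bounded, since each
$\ell\in\mathcal L$ satisfies
\[
\delta\|\nabla\ell\|\leq\ell(z)\leq\max\{\ell(a),\ell(b)\}\leq\max\{f(a),f(b)\}.
\]
Hence we can choose $\ell\in\mathcal L$ with $\ell(z)$ as large as possible.

Let $p$ be the unique minimizer of $f-\ell$ on $C$. The minimum is
nonnegative, so $f-\ell>0$ on $C\setminus\{p\}$. As $\|p-z\|>\delta$, the
affine function $h(x):=\delta\|p-z\|-\scal{p-z}{x-z}$ satisfies
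\[
h\geq0\text{ on }B,\qquad h(z)>0,\qquad h(p)<0.
\]
The closed set $S:=\{x\in C: h(x)\geq0\}$ omits $p$. Thus $h/(f-\ell)$ is
continuous on $S$, and by \textbf{A2} it tends to $0$ at infinity. It is
therefore bounded above on $S$ by some $M>0$. So $\ell+h/M\leq f$ on $S$, and
the same holds on $C\setminus S$, where $h<0$. Thus $\ell+h/M$ belongs to
$\mathcal L$ and exceeds $\ell$ at $z$, a contradiction.
\end{proof}

\begin{remark}
If $\nabla\ell=\nabla f(y)$, then $\{f<\ell\}$ is a Bregman ball
$\{D(\cdot,y)<r\}$, possibly empty, and $\ell\leq f$ on $C$ says that this ball
misses $C$. In comparison with the Euclidean proof, $\ell(z)$ replaces the
radius, the condition $\ell\geq0$ on $B$ replaces containment of the small
ball, and adding $h/M$ replaces the translation. Even for
$f=\frac12\|\cdot\|^2$, this saves the discussion of whether and where the two
balls touch.
\end{remark}

Once \eqref{eq:unique} is known, the convexity and smoothness of $f$ play no
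real part. We record this for Section~\ref{s:right}.

\begin{proposition}\label{p:general}
Let $g\colon\RR^J\to\RX$ be lower semicontinuous and $1$-coercive, and let
$K\subset\RR^J$ be closed. Suppose that $g-\ell$ has exactly one minimizer on
$K$ for every affine $\ell$. Then $[a,b]\subset K$ for all
$a,b\in K\cap\dom g$.
\end{proposition}

\begin{proof}
Read the preceding proof with $(g,K)$ in place of $(f,C)$. The only change is
that $h/(g-\ell)$, taken to be $0$ where $g=+\infty$, is now upper
semicontinuous on $S$. As it is finite and tends to $0$ at infinity, it is
still bounded above.
\end{proof}

Whether \textbf{A2} is needed was asked in \cite{BMW}. It cannot simply be
deleted, as the following dual form of a familiar property of the
Kullback--Leibler divergence shows.

\begin{example}
The function $f(x)=e^{x_1}+e^{x_2}$ is Legendre on $\RR^2$, and the curve
$C=\{f=1\}=\{(\ln t,\ln(1-t)):0<t<1\}$ is closed and not convex. On $C$, the
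function $D(\cdot,y)$ equals $-e^{y_1}\ln t-e^{y_2}\ln(1-t)$ plus a constant.
Its only minimizer is $t=e^{y_1}/(e^{y_1}+e^{y_2})$, so $C$ is \bDC.
\end{example}

\section{Characterizations of Chebyshev Sets}\label{s:char}

With Theorem~\ref{t:main} in hand, the remaining implications of
\cite[Theorem~6.6]{BWYY} are routine. We prove them for completeness. Put
\[
\varphi(s):=(f+\iota_C)^*(s)=\max_{x\in C}\big(\scal{s}{x}-f(x)\big),
\qquad Q:=\bproj\circ\nabla f^*.
\]
The maximum is attained by \textbf{A1}--\textbf{A3}. Since
$D(x,\nabla f^*(s))=f(x)+f^*(s)-\scal{s}{x}$, the set of maximizers is $Q(s)$,
and
\begin{equation}\label{eq:asplund}
\bD\circ\nabla f^*=f^*-\varphi.
\end{equation}
For $x\in Q(s)$ and $x'\in Q(s')$, testing $\varphi(s')$ with $x$ and
$\varphi(s)$ with $x'$ gives
\begin{equation}\label{eq:sandwich}
0\leq\varphi(s')-\varphi(s)-\scal{s'-s}{x}\leq\scal{s'-s}{x'-x}.
\end{equation}

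\begin{theorem}[Bauschke--Wang--Ye--Yuan]\label{t:char}
These five conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $C$ is convex;
\item[\rm(ii)] $C$ is \bDC;
\item[\rm(iii)] $\bproj$ is continuous on $U$;
\item[\rm(iv)] $\bD\circ\nabla f^*$ is differentiable on $\RR^J$;
\item[\rm(v)] $f+\iota_C$ is convex.
\end{enumerate}
They imply that $\bD\circ\nabla f^*$ has the continuous gradient
$\nabla f^*-\bproj\circ\nabla f^*$. If $f$ is twice continuously
differentiable with positive definite Hessian on $U$, they are also equivalent
to
\begin{enumerate}
\item[\rm(vi)] $\bD$ is differentiable on $U$,
\end{enumerate}
and then $\bD$ has the continuous gradient
$y\mapsto\nabla^2f(y)\big[y-\bproj(y)\big]$.
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(v): The function $f$ is convex and $\dom(f+\iota_C)=C$.

(i)$\Leftrightarrow$(ii): If $C$ is convex, the nonempty set $Q(s)$ is a
singleton because $f$ is strictly convex on $U$. The converse is
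Theorem~\ref{t:main}.

(ii)$\Rightarrow$(iii): Let $s_n\to s$, $Q(s_n)=\{x_n\}$ and $Q(s)=\{x\}$. Then
$f(x_n)-\scal{s_n}{x_n}\leq f(x)-\scal{s_n}{x}$. By \textbf{A2}, $(x_n)$ is
bounded, and by lower semicontinuity its cluster points lie in $Q(s)$. So
$x_n\to x$, and $\bproj=Q\circ\nabla f$ is continuous.

(iii)$\Rightarrow$(iv): Let $x\in Q(s)$. Whether continuity is understood in
the single-valued or the set-valued sense, we can choose $x'\in Q(s')$ with
$x'\to x$ as $s'\to s$. By \eqref{eq:sandwich}, $\varphi$ is differentiable at
$s$. Now use \eqref{eq:asplund}.

(iv)$\Rightarrow$(ii): By \eqref{eq:asplund}, $\varphi$ is differentiable. The
first inequality in \eqref{eq:sandwich} then forces
$Q(s)=\{\nabla\varphi(s)\}$. Together with \eqref{eq:asplund} and (iii), this
also gives the first gradient formula and its continuity.

Under the Hessian assumption, $\nabla f\colon U\to\RR^J$ is a $C^1$
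diffeomorphism by the inverse function theorem. The chain rule yields
(iv)$\Leftrightarrow$(vi) and the second formula.
\end{proof}

\section{Right Bregman Projections}\label{s:right}

We now drop \textbf{A2} and minimize $D$ in its second argument. The next
theorem is \cite[Theorem~7.3]{BWYY} without the hypothesis
$\closu\nabla f(C)\subset\inte\dom f^*$, which also appears in the survey
\cite{BMW}. We include it as an application of the method and make no claim of
priority over \cite{LMWY}, with whose results we have not been able to compare
it.

\begin{theorem}
Let $f$ be Legendre with $\dom f=\RR^J$, and let $C\subset\RR^J$ be closed. If
$D(x,\cdot)$ has exactly one minimizer on $C$ for every $x\in\RR^J$, then
$\nabla f(C)$ is convex.
\end{theorem}

\begin{proof}
Set $V:=\inte\dom f^*$, $C^*:=\nabla f(C)$ and $K:=\closu C^*$. By
Fact~\ref{f:legendre}, $f^*$ is $1$-coercive and $K\cap V=C^*$. Let $g$ be the
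lower semicontinuous hull of $f^*+\iota_{C^*}$. Then
$f^*\leq g\leq f^*+\iota_{C^*}$, so $g$ is $1$-coercive and agrees with $f^*$
on $C^*$. Write $g_x:=g-\scal{x}{\cdot}$.

For $c\in C$ we have $D(x,c)=f(x)+g_x(\nabla f(c))$. Hence $g_x$ has exactly
one minimizer $p_x$ on $C^*$. Passing to the lower semicontinuous hull does
not change an infimum, so $p_x$ also minimizes $g_x$ on $K$. Suppose that
$q\in K$ is a second minimizer. Then $q\notin V$, and since $V$ is open and
convex, there is $n\in\RR^J$ with $\scal{n}{v}<\scal{n}{q}$ for all $v\in V$.
Taking $v=p_{x+n}$ gives
\[
g_{x+n}(q)=g_x(q)-\scal{n}{q}<g_x(v)-\scal{n}{v}=g_{x+n}(v),
\]
which contradicts the minimality of $p_{x+n}$.

Thus Proposition~\ref{p:general} applies, and $[a,b]\subset K\cap V=C^*$ for
all $a,b\in C^*$.
\end{proof}

\end{document}
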